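\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem*{mainproblem}{Main Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\inl}{\mathrm{in}}
\newcommand{\pw}{\mathrm{pm}}
\newcommand{\Ma}{\mathrm{Ma}}
\newcommand{\cX}{\mathcal X}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{A short proof of existence and uniqueness for subsonic nozzle flows
past an airfoil with a contact discontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
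\maketitle

\begin{abstract}
Chen, You and Zang recently proved the existence and uniqueness of a nearly
parallel subsonic Euler flow past a thin cusped airfoil in a semi-infinite
nozzle, with a contact discontinuity behind the trailing edge. We give a
shorter proof of their theorem, under the same hypotheses and with the same
estimates. The streamlines are labelled by a Prandtl--Glauert variable, which
turns the Euler equations into a quadratic perturbation of one fixed linear
system in a slit strip. This system is solved directly in the unbounded slit
domain: a single weighted energy inequality controls both the trailing edge and
the far field, and reflections remove the corners. The contraction principle
then gives existence and uniqueness together. No approximating domains, barrier
functions or compactness arguments are needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

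The mathematical theory of subsonic flow past a profile was first developed for
irrotational flows, notably by Bers \cite{Bers} and by Finn and Gilbarg
\cite{FG}. If the streams above and below the profile carry different entropies
or Bernoulli constants, they generally leave the trailing edge with different
speeds. The streamline between them is then a contact discontinuity, and one
faces a free boundary problem for the full Euler system.

Such a curve becomes straight when the stream function is used as a coordinate,
as in the work of S.-X.~Chen \cite{ChenMach} on Mach configurations. For
nozzles without an obstacle, subsonic contact discontinuities were constructed
by Bae \cite{Bae}, Bae and Park \cite{BP}, Chen, Huang, Wang and Xiang
\cite{CHWX}, and Chen, Deng and You \cite{CDY}. An airfoil adds a slit to the
transformed domain, and the discontinuity starts at its tip. Chen, Xin and Zang
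\cite{CXZ} treated this configuration in a half-plane, near a piecewise
constant flow, by matching two one-sided solutions through the implicit
function theorem. A whole-plane version due to J.~Chen is described in
\cite[Section~1]{CYZ}.

Chen, You and Zang \cite{CYZ} solved the airfoil problem in a semi-infinite
nozzle, allowing the inlet density and horizontal velocity to have large
variation. To our knowledge, theirs is the only proof of this result so far.
They truncate the nozzle, thicken the slit, and construct three barrier
functions to obtain estimates uniform in both approximations. After shrinking
the slit, they obtain existence from Schauder's fixed point theorem and
uniqueness from a separate estimate of Meyers type. A second limit removes the
truncation.

The present paper proves \cite[Theorem~1]{CYZ} without these steps. It rests on
three observations. First, for a suitable labelling of the streamlines, the
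flow slope $w$ and the pressure $p$ satisfy
\[
\nabla^\perp p=a(y_2)\nabla w+\text{quadratic terms},
\]
where the scalar $a$ is determined by the data. The quadratic terms lose no
derivatives, so one linear operator and the contraction principle suffice.
Second, the Lax--Milgram theorem applies to the infinite slit strip as it
stands. Testing the equation with a weighted multiple of the solution gives the
downstream decay for one choice of weight and the behaviour at the tip for
another. Third, if the two components of the source are treated separately, odd
reflection turns every boundary point other than the tip, corners included,
into an interior point with at most one straight interface. The only elliptic
regularity theorem we quote is therefore the interior Schauder estimate across
a straight line, in the form given by Dong \cite{Dong}; see also \cite{LV}. An
estimate of this kind is quoted in \cite{CYZ} as well.

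We take from \cite{CYZ} the function spaces, the unknowns $(w,p)$, the
expression of the transported quantities through the inlet pressure, and the
scheme for recovering the pressure and the physical flow. The exponential
weight below also occurs in their uniqueness argument \cite[Lemma~4.3]{CYZ}.
The other devices are classical. The label is a variable-coefficient form of
the Prandtl--Glauert stretching \cite{Glauert}, and the weighted energy
identity is the one used by Agmon \cite{Agmon}. Reading a H\"older exponent
from Wirtinger's inequality on circles is familiar from Piccinini and Spagnolo
\cite{PS} and from the theory of angular boundary points \cite{BK}. No result
of \cite{CYZ} is assumed.

The problem and the theorem are stated next. Section~\ref{sec:reform} derives
the system for $(w,p)$. Its linear part is solved in
Section~\ref{sec:linear} and the full system in Section~\ref{sec:nonlinear}.
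Section~\ref{sec:recovery} returns to the physical plane.

\subsection{Statement of the problem}

Fix $\ell>0$ and $H^-<0<H^+$. The nozzle walls are the graphs of two functions
$W^-<W^+$ on $[0,\infty)$ with $W^\pm(0)=H^\pm$. The airfoil is enclosed by the
graphs of $\zeta^\pm:[0,\ell]\to\mathbb R$, where $\zeta^-<\zeta^+$ in
$(0,\ell)$, $W^-<\zeta^-\le\zeta^+<W^+$ in $[0,\ell]$, and
\begin{equation}\label{eq:cusp}
\zeta^\pm(0)=0,\qquad \zeta^\pm(\ell)=\zeta_*,\qquad (\zeta^\pm)'(\ell)=k .
\end{equation}
Thus the trailing edge $E_*=(\ell,\zeta_*)$ is a cusp. Let $\Omega$ be the part
of the nozzle outside the airfoil. The contact discontinuity is the graph of an
unknown function $\eta$ on $[\ell,\infty)$. We write $\Omega^\pm$ for the open
region between the graph of $W^\pm$ and the curve formed by the graphs of
$\zeta^\pm$ and $\eta$.

The state $U=(\rho,u_1,u_2,p)$, with density $\rho>0$, velocity $u=(u_1,u_2)$
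and pressure $p>0$, obeys the steady Euler equations
\begin{equation}\label{eq:Euler}
\dv(\rho u)=0,\qquad \dv(\rho u\otimes u)+\nabla p=0,\qquad \dv(\rho uB)=0 .
\end{equation}
For a fixed $\gamma>1$, the Bernoulli function, the entropy function and the
Mach number are given by
\[
B=\frac{|u|^2}2+\frac{\gamma p}{(\gamma-1)\rho},\qquad
S=\frac p{\rho^\gamma},\qquad \Ma^2=\frac{\rho|u|^2}{\gamma p}.
\]
The remaining data are a constant $p_0>0$ and functions
$\rho_\inl,u_{1,\inl},u_{2,\inl}$ on $I_0=(H^-,0)\cup(0,H^+)$. For some
$\rho_*,u_*>0$ and $\delta_b\in(0,1)$, they satisfy
\begin{equation}\label{eq:background}
\rho_\inl\ge\rho_*,\qquad u_{1,\inl}\ge u_*,\qquad
\frac{\rho_\inl u_{1,\inl}^2}{\gamma p_0}\le1-\delta_b ,
\end{equation}
and the inlet velocity is tangent to the solid boundaries:
\begin{equation}\label{eq:compat}
\frac{u_{2,\inl}}{u_{1,\inl}}(H^\pm)=(W^\pm)'(0),\qquad
\frac{u_{2,\inl}}{u_{1,\inl}}(0\pm)=(\zeta^\pm)'(0).
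\end{equation}

\begin{mainproblem}[Subsonic flow past an airfoil]
Find $\eta\in C^1([\ell,\infty))$ and a state $U$, of class $C^1$ in each of
$\Omega^\pm$ and continuous up to its boundary, with the following properties.
\begin{enumerate}
\item Equations \eqref{eq:Euler} hold in $\Omega^\pm$. The velocity is tangent
to the walls, to the airfoil, and from both sides to the graph of $\eta$. The
pressure is continuous across that graph.
\item $(\rho,u_1,u_2)=(\rho_\inl,u_{1,\inl},u_{2,\inl})$ at $x_1=0$, and
$p\to p_0$ uniformly as $x_1\to\infty$.
\item $\sup\Ma<1$ and $\inf\rho u_1>0$ over $\Omega^+\cup\Omega^-$.
\item $\eta(\ell)=\zeta_*$, $\eta'(\ell)=k$, and $W^-<\eta<W^+$ on
$[\ell,\infty)$.
\end{enumerate}
\end{mainproblem}
\setcounter{problem}{1}

\subsection{Function spaces and the main result}

Let $G\subset\{z_1\ge0\}$ be an interval or a planar domain, and let $e$ be the
trailing edge in the variables at hand ($e=\ell$ for an interval). Put
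\[
d(z)=\min\{1,|z-e|\},\qquad \Delta_z=1+z_1 ,
\]
and let $d(z,z')$ and $\Delta_{z,z'}$ be the smaller of the values at $z$ and
$z'$. For $\boldsymbol\beta=(\beta_0,\dots,\beta_n)$, the space
$C^{n,\alpha;(\boldsymbol\beta)}_{(\nu)}(G)$ has the norm
\begin{align*}
\|v\|^{(\nu)}_{n,\alpha;(\boldsymbol\beta);G}
={}&\sum_{j=0}^n\sup_z d(z)^{\max\{j+\nu,0\}}\Delta_z^{\beta_j}|D^jv(z)|\\
&+\sup_{z\ne z'}d(z,z')^{\max\{n+\alpha+\nu,0\}}\Delta_{z,z'}^{\beta_n}
\frac{|D^nv(z)-D^nv(z')|}{|z-z'|^\alpha}.
\end{align*}
A single entry $(\beta)$ stands for $(\beta,\dots,\beta)$. If $(\nu)$ or
$(\boldsymbol\beta)$ is missing, so are the powers of $d$ or $\Delta$. The
subscript $\pw$ indicates the sum of the norms over the upper and lower
regions, and $[\,\cdot\,]_{\alpha;G}$ is the ordinary H\"older seminorm.

Let $\alpha\in(0,\frac12)$ and $\beta>1$ be arbitrary. We assume that
$\rho_\inl,u_{1,\inl}\in C^{1,\alpha}_\pw(I_0)$ and set
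\[
\kappa=\|u_{2,\inl}\|_{1,\alpha;I_0,\pw}
+\sum_{\sigma=\pm}\Bigl(\|(W^\sigma)'\|_{1,\alpha;(\beta);[0,\infty)}
+\|(\zeta^\sigma)'\|^{(-\alpha)}_{1,\alpha;(0,\ell)}\Bigr).
\]
Unless stated otherwise, all constants, including those in the next theorem,
depend only on $\rho_\inl$, $u_{1,\inl}$, $p_0$, $\ell$, $H^\pm$, $\gamma$,
$\alpha$ and $\beta$.

\begin{theorem}[Existence and uniqueness; Chen--You--Zang \cite{CYZ}]
\label{thm:main}
There are $\kappa_0,C>0$ such that, for $\kappa\le\kappa_0$, the Main Problem
has a solution with $U\in C^{1,\alpha}_{(-\alpha),\pw}(\Omega)$ and
$\eta\in C^{2,\alpha}_{(-1-\alpha)}((\ell,\infty))$ which satisfies, for some
constant $\eta_\infty$,
\begin{equation}\label{eq:main}
\|u_2\|^{(-\alpha)}_{1,\alpha;(\beta);\Omega,\pw}
+\|p-p_0\|^{(-\alpha)}_{1,\alpha;(\beta-1,\beta);\Omega,\pw}
+\|\eta-\eta_\infty\|^{(-1-\alpha)}_{2,\alpha;(\beta-1,\beta,\beta);(\ell,\infty)}
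\le C\kappa .
\end{equation}
No other solution of the Main Problem satisfies \eqref{eq:main} with this
constant $C$.
\end{theorem}

\begin{remark}
The proof gives uniqueness among all solutions for which the sum of the first
two terms of \eqref{eq:main} is at most a small constant independent of
$\kappa$.
\end{remark}

For the rest of the paper we abbreviate
\[
C^\alpha_b=C^{0,\alpha;(b)},\qquad Y_b=C^{0,\alpha;(b)}_{(1-\alpha)},\qquad
X_{b',b}=C^{1,\alpha;(b',b)}_{(-\alpha)},\qquad X_b=X_{b,b},
\]
and write $C^\alpha$ for $C^\alpha_b$ with $b=0$. These spaces are always
understood piecewise. Explicitly,
\begin{align*}
\|F\|_{Y_b}&=\sup\Delta^bd^{1-\alpha}|F|
+\sup\Delta_{z,z'}^b\,d(z,z')\frac{|F(z)-F(z')|}{|z-z'|^\alpha},\\
\|v\|_{X_{b',b}}&=\sup\Delta^{b'}|v|+\|\nabla v\|_{Y_b}.
\end{align*}

\section{Reformulation of the Main Problem}\label{sec:reform}

\subsection{The Euler--Lagrange transformation}\label{subsec:EL}

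We give the streamline entering at height $x_2$ the label
\[
t(x_2)=\int_0^{x_2}
\Bigl(1-\frac{\rho_\inl u_{1,\inl}^2}{\gamma p_0}\Bigr)^{1/2}d\xi .
\]
Let $t^\pm=t(H^\pm)$. By \eqref{eq:background}, the inverse
$s:[t^-,t^+]\to[H^-,H^+]$ of $t$ is piecewise $C^{2,\alpha}$. Define the
following functions of the label $y_2$:
\begin{equation}\label{eq:ma}
\begin{gathered}
\hat\rho=\rho_\inl\circ s,\qquad \hat u=u_{1,\inl}\circ s,\qquad
w_\inl=\frac{u_{2,\inl}\circ s}{\hat u},\qquad
\Ma_0^2=\frac{\hat\rho\hat u^2}{\gamma p_0},\\
m=\hat\rho\hat us'=\frac{\hat\rho\hat u}{\sqrt{1-\Ma_0^2}},\qquad a=m\hat u .
\end{gathered}
\end{equation}
They are $C^{1,\alpha}$ on each side of $y_2=0$, the functions $m$ and $a$ have
positive lower bounds, and the piecewise $C^{1,\alpha}$ norm of $w_\inl$ is at
most $C\kappa$. The fixed domains are
\begin{gather*}
D^+=(0,\infty)\times(0,t^+),\qquad D^-=(0,\infty)\times(t^-,0),\\
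\Gamma=(\ell,\infty)\times\{0\},\qquad D=D^+\cup\Gamma\cup D^- .
\end{gather*}
The slit strip $D$ is open and simply connected, and the tip of the slit is
$e_*=(\ell,0)$. We write $\partial_j=\partial/\partial y_j$,
$\nabla^\perp=(-\partial_2,\partial_1)$, and $[v]$ for the jump of $v$ across
$\Gamma$.

Suppose that $(U,\eta)$ solves the Main Problem, and let $\sigma\in\{+,-\}$. In
$\Omega^\sigma$ there is a stream function $\psi$, of class $C^1$ up to the
boundary, with $\nabla_x\psi=(-\rho u_2,\rho u_1)$ and $\psi(0,0)=0$. The inlet
condition gives $\psi(0,s(y_2))=\int_0^{y_2}m$. By tangency, $\psi$ vanishes on
the airfoil and the contact curve and equals $\int_0^{t^\sigma}m$ on the wall.
Since $\psi_{x_2}>0$, the relation $\psi(y_1,\varphi(y))=\int_0^{y_2}m$ defines
a $C^1$ diffeomorphism $\Phi:D^\sigma\to\Omega^\sigma$, continuous up to the
boundary, such that
\begin{equation}\label{eq:Phi}
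\Phi(y)=(y_1,\varphi(y)),\qquad \nabla\varphi=(w,V),\qquad\text{where }
w=\frac{u_2}{u_1},\quad V=\frac m{\rho u_1}.
\end{equation}
Moreover $\varphi(0,\cdot)=s$ and $\Phi(e_*)=E_*$. Here and below a function
and its composition with $\Phi$ are denoted by the same letter.

\begin{lemma}\label{lem:equiv}
Let $\Phi$ be a $C^1$ diffeomorphism defined on $D^\sigma$, and let $U$ be a
$C^1$ state with $\rho,p,u_1>0$, such that \eqref{eq:Phi} holds. Then
\eqref{eq:Euler} holds in $\Phi(D^\sigma)$ if and only if, in $D^\sigma$,
\begin{gather}
\partial_1B=\partial_1S=0,\label{eq:transport}\\
\partial_1V=\partial_2w,\qquad m\,\partial_1u_2+\partial_2p=0.\label{eq:pair}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:Phi}, $u\cdot\nabla_x=u_1\partial_1$ and
$\partial_{x_2}=V^{-1}\partial_2$. Set $\Pi=\rho\,u\cdot\nabla_xu+\nabla_xp$.
Using $\rho u_1=m/V$, we find
\begin{gather*}
\dv_x(\rho u)=\frac m{V^2}(\partial_2w-\partial_1V),\qquad
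\Pi_2=\frac{m\,\partial_1u_2+\partial_2p}V,\\
u\cdot\Pi=u_1\Bigl(\rho\,\partial_1B-\frac{\rho^\gamma}{\gamma-1}\partial_1S\Bigr).
\end{gather*}
System \eqref{eq:Euler} says that $\dv_x(\rho u)$, $\Pi$ and $\partial_1B$
vanish. As $u_1>0$, the vector $\Pi$ vanishes exactly when $\Pi_2$ and
$u\cdot\Pi$ do.
\end{proof}

\subsection{Reduction to an elliptic problem}

Our unknown is $Z=(w,h)$, where $h=p-p_0$. For a function $v$, let
$\bar v(y)=v(0,y_2)$ be its inlet value on the same streamline. Integrating
\eqref{eq:transport} from the inlet gives
\begin{equation}\label{eq:state}
\begin{gathered}
p=p_0+h,\qquad \rho=\hat\rho\,(p/\bar p)^{1/\gamma},\\
|u|^2=\hat u^2+(\hat u\bar w)^2
+\frac{2\gamma}{\gamma-1}\Bigl(\frac{\bar p}{\hat\rho}-\frac p\rho\Bigr),
\qquad u=\frac{|u|}{\sqrt{1+w^2}}\,(1,w).
\end{gathered}
\end{equation}
Conversely, for every uniformly small $Z$, these formulas define a state that
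satisfies \eqref{eq:transport} and has $\rho=\hat\rho$ and $u=\hat u\,(1,w)$ at
the inlet.

Let $K\subset\mathbb R^2$ be the closure of the range of $(\hat\rho,\hat u)$.
By a \emph{state function of $Z$} we mean an expression
\[
f[Z](y)=\mathfrak f\bigl(\hat\rho(y_2),\hat u(y_2),Z(y),\bar Z(y)\bigr),
\]
where $\mathfrak f$ is smooth near the compact set
$K\times\{0\}\subset\mathbb R^6$. By \eqref{eq:background}, \eqref{eq:ma} and
\eqref{eq:state}, the quantities $m$, $a$, $U$ and $V$ are state functions.

Because $m$ and $a$ do not depend on $y_1$, system \eqref{eq:pair} can be
rearranged as
\[
\nabla^\perp h-a\nabla w=\partial_1R[Z],\qquad R[Z]=(mu_2-aw,\ h-aV).
\]
Let $M[Z]$ be the Jacobian matrix of $R$ with respect to $Z$, with
$\hat\rho,\hat u,\bar Z$ held fixed. It is again a state function. The fixed
arguments are independent of $y_1$, so \eqref{eq:pair} is equivalent to
\begin{equation}\label{eq:system}
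\nabla^\perp h=a\nabla w+M[Z]\,\partial_1Z .
\end{equation}
At $Z=\bar Z=0$, formulas \eqref{eq:state} give
$\partial_h\rho=\Ma_0^2/\hat u^2$ and $\partial_hu_1=-1/(\hat\rho\hat u)$, and
hence
\[
\partial_w(mu_2)=m\hat u=a,\qquad \partial_h(mu_2)=\partial_wV=0,\qquad
\partial_hV=\frac{m(1-\Ma_0^2)}{\hat\rho^2\hat u^3}=\frac1a .
\]
The last equality is the reason for our choice of label. We conclude that
\begin{equation}\label{eq:M0}
M[0]=0 .
\end{equation}

The inlet condition and the tangency to the solid boundaries prescribe $w$ on
$\partial D$, with separate values on the two faces of the slit:
\begin{equation}\label{eq:bc}
w(0,\cdot)=w_\inl,\qquad w(\cdot,t^\pm)=(W^\pm)',\qquad
w(\cdot,0\pm)=(\zeta^\pm)'\ \text{ on }(0,\ell).
\end{equation}
On $\Gamma$ both traces of $w$ equal $\eta'$. Together with the conditions on
the pressure, this gives
\begin{equation}\label{eq:contact}
[w]=[h]=0\ \text{ on }\Gamma,\qquad h\to0\ \text{ uniformly as }y_1\to\infty .
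\end{equation}

\begin{problem}[Reformulated problem]\label{prob:reform}
Find $Z=(w,h)$ in the Banach space $\cX=X_\beta\times X_{\beta-1,\beta}$ over
$D^\pm$ that solves \eqref{eq:system} in $D^\pm$ and satisfies \eqref{eq:bc}
and \eqref{eq:contact}.
\end{problem}

\begin{theorem}[Solvability of the reformulated problem]\label{thm:reform}
There are $\varepsilon_0,\kappa_1,C>0$ such that, for $\kappa\le\kappa_1$,
Problem~\ref{prob:reform} has exactly one solution with
$\|Z\|_\cX\le\varepsilon_0$. This solution satisfies $\|Z\|_\cX\le C\kappa$.
\end{theorem}

\subsection{Preliminary estimates}

We need four elementary properties of the norms. The second shows in particular
that elements of $\cX$ are continuous on each of $\overline{D^\pm}$.

\begin{lemma}\label{lem:norms}
Let $b,b'\ge0$. The following statements hold on $D^\sigma$.
\begin{enumerate}
\item[(a)] For $c\in(0,1)$, with $C$ depending also on $c$,
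\[
\|F\|_{Y_b}\le C\sup_z\Delta_z^b\Bigl(d(z)^{1-\alpha}|F(z)|
+d(z)[F]_{\alpha;D^\sigma\cap B_{cd(z)}(z)}\Bigr).
\]
\item[(b)] For $v\in C^1(D^\sigma)$,
$\|v\|_{C^\alpha_b}\le C\sup\Delta^b(|v|+d^{1-\alpha}|\nabla v|)$.
\item[(c)] $\|fF\|_{Y_{b+b'}}\le C\|f\|_{C^\alpha_b}\|F\|_{Y_{b'}}$ and
$\|fv\|_{X_b}\le C\|f\|_{X_0}\|v\|_{X_b}$.
\item[(d)] Let $\varphi\in C^1(D^\sigma)$, $|\nabla\varphi|\le L$ and
$\partial_2\varphi\ge1/L$. Then $\Phi=(y_1,\varphi)$ is bi-Lipschitz. If also
$\|\nabla\varphi\|_{C^\alpha}\le L$, then the $X_{b',b}$ norm of $v$ on
$\Phi(D^\sigma)$, with $e=\Phi(e_*)$, is comparable to that of $v\circ\Phi$ on
$D^\sigma$. The constants depend also on $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use the local seminorm if $|z-z'|<c\,d(z)$, and the values at $z$ and $z'$
otherwise.

(b) Only pairs with $|z-z'|\le1$ need attention. The segment joining them lies
in $D^\sigma$. On it, $\Delta\ge\Delta_{z,z'}$ and
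$d^{\alpha-1}\le1+|\xi|^{\alpha-1}$, where $\xi$ is signed arclength measured
from the projection of $e_*$ on its line. The integral of
$1+|\xi|^{\alpha-1}$ over the segment is at most $C|z-z'|^\alpha$.

(c) For the first inequality, split the increment of $fF$ as
$f(z)(F(z)-F(z'))+(f(z)-f(z'))F(z')$ and use $d(z,z')\,d(z')^{\alpha-1}\le1$.
For the second, apply the first and (b) to $f\nabla v$ and $v\nabla f$.

(d) The map $\Phi$ is Lipschitz because $D^\sigma$ is convex. Its inverse is
Lipschitz because $|y_2-y_2'|\le L|\varphi(y)-\varphi(y')|+L^2|y_1-y_1'|$.
Since $\Phi$ also preserves $\Delta$, composition with $\Phi$ changes the $Y_b$
norm by a bounded factor. Finally,
$\nabla(v\circ\Phi)=D\Phi^{\mathsf T}(\nabla v)\circ\Phi$, and (c) applies to
the $C^\alpha$ matrices $D\Phi$ and $(D\Phi)^{-1}$.
\end{proof}

\section{The linear problem in the slit strip}\label{sec:linear}

We now replace the last term of \eqref{eq:system} by a given vector field.

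\begin{problem}[Linear problem]\label{prob:linear}
Given $F=(F_1,F_2)\in Y_\beta$, find $(w,h)\in\cX$ that satisfies
\eqref{eq:bc}, \eqref{eq:contact} and
\begin{equation}\label{eq:linear}
\nabla^\perp h=a\nabla w+F\quad\text{in }D^\pm .
\end{equation}
\end{problem}

\begin{theorem}[Solvability of the linear problem]\label{thm:linear}
Problem~\ref{prob:linear} has a unique solution, and
\[
\|(w,h)\|_\cX\le C_1(\kappa+\|F\|_{Y_\beta}).
\]
If the boundary values in \eqref{eq:bc} are replaced by zero, the same holds
with $\kappa$ omitted.
\end{theorem}

The main task is the scalar problem
\begin{equation}\label{eq:weak}
v\in H^1_0(D),\qquad
\int_D(a\nabla v+F)\cdot\nabla\phi\,dy=0\quad\text{for all }\phi\in H^1_0(D),
\end{equation}
where $H^1_0(D)$ is the closure of $C_c^\infty(D)$ in $H^1(D)$. We have
$Y_\beta\subset L^2(D)$, because $\Delta^{-\beta}d^{\alpha-1}$ is square
integrable. Poincar\'e's inequality holds in $H^1_0(D)$, because $D$ has finite
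width. The Lax--Milgram theorem, which needs no regularity of $\partial D$,
therefore gives a unique solution of \eqref{eq:weak} for each $F\in Y_\beta$.

\subsection{A weighted energy estimate}

\begin{lemma}\label{lem:energy}
For every $z\in D$, the solution of \eqref{eq:weak} satisfies
\begin{equation}\label{eq:L2}
\|v\|_{L^2(D\cap B_{d(z)}(z))}
\le C\Delta_z^{-\beta}d(z)^{1+\alpha}\|F\|_{Y_\beta}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\|F\|_{Y_\beta}=1$, so that
$|F|\le\Delta^{-\beta}d^{\alpha-1}$. Fix $\mu\in(\alpha,\frac12)$, and let
$(r,\theta)$ be polar coordinates at $e_*$, with the slit at $\theta=\pm\pi$.

\step{Step 1. Two Poincar\'e inequalities.}
Choose $r_0<\min\{1,\ell,t^+,|t^-|\}$ so small that $2\mu\sup a\le\inf a$ on
each of the half-discs $B_{r_0}(e_*)\cap D^\pm$. This is possible because
$2\mu<1$ and $a$ is continuous on each side. Let $f\in C_c^\infty(D)$ and
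$r<r_0$. On each half-circle of radius $r$, the function $f$ vanishes at the
endpoint lying on the slit. The first Dirichlet--Neumann eigenvalue of an
interval of length $\pi$ is $\frac14$, so
$\int f^2\,d\theta\le4\int f_\theta^2\,d\theta$ on the half-circle. Integrating
with respect to $dr/r$ on each side and using the choice of $r_0$, we obtain
\begin{equation}\label{eq:hardy}
\mu^2\int_{D\cap B_{r_0}(e_*)}\frac{af^2}{r^2}\,dy\le2\mu\int_Da|\nabla f|^2\,dy .
\end{equation}
By Poincar\'e's inequality in the strip, we can also fix $\delta>0$ such that
\begin{equation}\label{eq:poincare}
\delta^2\int_Daf^2\,dy\le2\mu\int_Da|\nabla f|^2\,dy .
\end{equation}
Both inequalities extend by density to $f\in H^1_0(D)$.

\step{Step 2. The energy inequality.}
Let $\omega>0$ be a bounded Lipschitz function such that
\[
\text{either}\quad|\nabla\omega|\le\delta\omega\ \text{ a.e.}\qquad
\text{or}\quad|\nabla\omega|\le\frac\mu r\,\omega\,\mathbf 1_{\{r<r_0\}}\ \text{ a.e.}
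\]
Put $f=\omega v$ and $E=v\nabla\omega$. Step~1 gives
$\int a|E|^2\le2\mu\int a|\nabla f|^2$. Since $\omega\nabla v=\nabla f-E$ and
$\nabla(\omega^2v)=\omega(\nabla f+E)$, the choice $\phi=\omega^2v$ in
\eqref{eq:weak} yields
\[
(1-2\mu)\int_Da|\nabla f|^2\le\int_Da\bigl(|\nabla f|^2-|E|^2\bigr)
=-\int_D\omega F\cdot(\nabla f+E).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:agmon}
\|\nabla(\omega v)\|_{L^2(D)}\le C\|\omega F\|_{L^2(D)},
\end{equation}
with $C$ independent of $\omega$.

\step{Step 3. Choice of the weight.}
If $d(z)\ge r_0/2$, take $\omega=e^{-\delta|y_1-z_1|}$. From
$\Delta_z\le\Delta_y(1+|y_1-z_1|)$ we get
\[
\|\omega F\|_{L^2}^2\le\Delta_z^{-2\beta}\int_D
e^{-2\delta|y_1-z_1|}(1+|y_1-z_1|)^{2\beta}d(y)^{2\alpha-2}\,dy
\le C\Delta_z^{-2\beta}.
\]
As $\omega\ge e^{-\delta}$ in $B_1(z)$, inequalities \eqref{eq:poincare} and
\eqref{eq:agmon} give \eqref{eq:L2}.

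If $d(z)<r_0/2$, put $\tau=2d(z)$ and take
$\omega=(\min\{\max\{r,\tau\},r_0\})^{-\mu}$. Since $0<\alpha<\mu$,
\[
\|\omega F\|_{L^2}^2\le C\Bigl(\tau^{-2\mu}\int_0^\tau r^{2\alpha-1}dr
+\int_\tau^{r_0}r^{2\alpha-2\mu-1}dr+1\Bigr)\le C\tau^{2\alpha-2\mu}.
\]
As $\omega/r\ge\tau^{-1-\mu}$ in $B_\tau(e_*)$, inequalities \eqref{eq:hardy}
and \eqref{eq:agmon} give $\|v\|_{L^2(D\cap B_\tau(e_*))}\le C\tau^{1+\alpha}$.
This implies \eqref{eq:L2}, because $B_{d(z)}(z)\subset B_\tau(e_*)$ and
$\Delta_z\le\ell+2$.
\end{proof}

\subsection{H\"older estimates}

We use the following special case of \cite[Corollary~2 and Remark~3(i)]{Dong}
(Corollary~2.7 and Remark~2.5(i) in the arXiv version).

\begin{lemma}[Schauder estimate across a line]\label{lem:schauder}
Let $T\subset\mathbb R^2$ be a straight line. Let a function $A\ge\lambda>0$
and a vector field $F$ be $C^\alpha$ in each component of $B_1\setminus T$, the
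norms of $A$ being at most $\Lambda$. If $v\in H^1(B_1)$ is a weak solution of
$\dv(A\nabla v+F)=0$, then
\[
\|v\|_{1,\alpha;B_{1/2}\setminus T,\pw}
\le C(\alpha,\lambda,\Lambda)
\bigl(\|v\|_{L^2(B_1)}+\|F\|_{0,\alpha;B_1\setminus T,\pw}\bigr),
\]
where $\pw$ refers to the two sides of $T$.
\end{lemma}

For horizontal $T$, the cited corollary bounds $\sup|\nabla v|$ and the
H\"older seminorms of $\partial_1v$ and $A\partial_2v+F_2$ in $B_{1/2}$. It
requires H\"older continuity of $A$ and $F$ only in the first variable, so the
constant does not depend on the position of $T$.

\begin{proposition}\label{prop:holder}
The solution of \eqref{eq:weak} satisfies
$\|v\|_{X_\beta}\le C\|F\|_{Y_\beta}$.
\end{proposition}

\begin{proof}
By linearity, we may assume that $\|F\|_{Y_\beta}=1$ and that \emph{one of the
components $F_1,F_2$ vanishes identically}. Fix $z\in D^\sigma$ and set
\[
c=\tfrac14\min\{1,\ell,t^+,|t^-|\},\qquad \tau=c\,d(z),\qquad
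\mathcal B=B_\tau(z).
\]
The disc $\mathcal B$ does not contain $e_*$, and it meets at most one of the
lines $y_2=0$, $y_2=t^\pm$. On $\mathcal B\cap D$, the weights $d$ and $\Delta$
are comparable to their values at $z$.

If $\mathcal B$ meets $\Gamma$, then $\mathcal B\subset D$. Thus
$\dv(a\nabla v+F)=0$ in $\mathcal B$, and $a$ and $F$ jump only across the line
$y_2=0$.

If $\mathcal B$ does not meet $\Gamma$, then
$\mathcal B\cap D^\sigma=\mathcal B\cap Q$, where $Q\ni z$ is a quadrant
bounded by $y_1=0$ and by one of the lines $y_2=0$, $y_2=t^\sigma$. The trace
of $v$ vanishes on $\mathcal B\cap\partial Q$, which may be empty. Let
$P:\mathbb R^2\to\overline Q$ fold the plane along these two lines. The map $P$
is $1$-Lipschitz and fixes $z$, so $P(\mathcal B)\subset\mathcal B$. Let
$\epsilon_1$ be $1$ on the side of the vertical line containing $Q$ and $-1$ on
the other side, and define $\epsilon_2$ likewise for the horizontal line. We
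extend $v,a,F$ from $\mathcal B\cap Q$ to $\mathcal B$ by
\[
\epsilon_1\epsilon_2\,v\circ P,\qquad a\circ P,\qquad
(\epsilon_2\,F_1\circ P,\ \epsilon_1\,F_2\circ P).
\]
This is odd reflection in each line, so the extended $v$ belongs to
$H^1(\mathcal B)$ and solves $\dv(a\nabla v+F)=0$ there. The extended $a$ is
$C^\alpha$ in all of $\mathcal B$. The component $F_1$ can jump only across the
horizontal line, and $F_2$ only across the vertical line. Since one of them is
zero, there is again at most one line of discontinuity.

In both cases Lemma~\ref{lem:schauder} applies to $\tau^{-1}v(z+\tau\,\cdot)$.
The source $F(z+\tau\,\cdot)$ has piecewise $C^\alpha$ norm at most
$C\Delta_z^{-\beta}d(z)^{\alpha-1}$. Using \eqref{eq:L2}, we obtain
\begin{multline*}
\tau^{-1}|v(z)|+|\nabla v(z)|
+\tau^\alpha[\nabla v]_{\alpha;D^\sigma\cap B_{\tau/2}(z)}\\
\le C\bigl(\tau^{-2}\|v\|_{L^2(D\cap\mathcal B)}
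+\Delta_z^{-\beta}d(z)^{\alpha-1}\bigr)
\le C\Delta_z^{-\beta}d(z)^{\alpha-1}.
\end{multline*}
Lemma~\ref{lem:norms}(a) completes the proof.
\end{proof}

\subsection{Pressure recovery and proof of Theorem~\ref{thm:linear}}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
\textbf{Step 1. Extension of the boundary data.}
Fix a smooth function $\chi$ equal to $1$ on $[0,\ell]$ and to $0$ on
$[\ell+1,\infty)$. Let $g^\sigma(r)=(\zeta^\sigma)'(\ell-r)-k$ for
$0<r\le\ell$. For $r>\ell$, let $g^\sigma$ be $\chi$ times the first-order
Taylor polynomial of $g^\sigma$ at $\ell$. By \eqref{eq:cusp},
$g^\sigma(0+)=0$. The definition of $\kappa$ then gives $|k|\le\kappa$ and
\begin{equation}\label{eq:gscale}
\|g^\sigma(\tau\,\cdot)\|_{1,\alpha;[1/2,3/2]}\le C\kappa\tau^\alpha
\qquad(\tau>0).
\end{equation}
With polar coordinates $(r,\theta)$ at $e_*$, define on $D^\sigma$
\begin{align*}
\Psi_0&=k\chi(y_1)+\tfrac12(1-\cos\theta)\,g^\sigma(r),\\
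\Psi_1&=\Psi_0+\frac{y_2}{t^\sigma}\bigl((W^\sigma)'(y_1)-\Psi_0\bigr),\\
\Psi&=\Psi_1+\chi(y_1)\bigl(w_\inl(y_2)-\Psi_1(0,y_2)\bigr).
\end{align*}
The function $\Psi_0$ equals $(\zeta^\sigma)'$ on the slit and $k\chi(y_1)$ on
both sides of $\Gamma$. The second line corrects the wall values and the third
corrects the inlet values. By \eqref{eq:compat}, the last correction vanishes
for $y_2=0$ and $y_2=t^\sigma$. Hence $\Psi$ satisfies \eqref{eq:bc} and
$[\Psi]=0$.

The support of $\Psi_0$ is bounded, and $r/\tau$ and $\cos\theta$ are fixed
smooth functions of $(y-e_*)/\tau$ for $\frac12\le r/\tau\le\frac32$. Thus
\eqref{eq:gscale} and Lemma~\ref{lem:norms}(a) give
$\|\Psi_0\|_{X_\beta}\le C\kappa$. Since $d\ge\min\{1,\ell\}$ on the inlet,
Lemma~\ref{lem:norms}(c) then gives $\|\Psi\|_{X_\beta}\le C\kappa$. For zero
boundary values we take $\Psi=0$.

\step{Step 2. The slope and the pressure.}
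Let $v$ solve \eqref{eq:weak} with $F+a\nabla\Psi$ in place of $F$. By
Proposition~\ref{prop:holder}, $v\in X_\beta$. As $v$ also belongs to
$H^1_0(D)$, it vanishes on $\partial D$ and has no jump across $\Gamma$.
Therefore $w=\Psi+v$ satisfies \eqref{eq:bc} and $[w]=0$. Writing
$J=a\nabla w+F$, we have
\[
\|w\|_{X_\beta}+\|J\|_{Y_\beta}\le C(\|\Psi\|_{X_\beta}+\|F\|_{Y_\beta}).
\]
The field $J$ is locally bounded and divergence free in the simply connected
domain $D$. Hence $J=\nabla^\perp h$ for a locally Lipschitz function $h$ on
$D$. In particular, $[h]=0$, $\nabla h\in Y_\beta$, and \eqref{eq:linear}
holds. Since $|\nabla h|\le\|J\|_{Y_\beta}\Delta^{-\beta}$ for $y_1>\ell+1$ and
$\beta>1$, the function $h$ tends uniformly to a constant as $y_1\to\infty$.
After subtracting this constant, we get
\[
|h(y)|\le\|J\|_{Y_\beta}\int_{y_1}^\infty
\frac{1+|\xi-\ell|^{\alpha-1}}{(1+\xi)^\beta}\,d\xi
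\le C\|J\|_{Y_\beta}\Delta_y^{1-\beta}.
\]
This proves existence and the estimate.

\step{Step 3. Uniqueness.}
Let $(w,h)\in\cX$ be a solution with $F=0$ and zero boundary values. By
\eqref{eq:contact}, $w$ and $h$ are locally Lipschitz in $D$. Hence
$\dv(a\nabla w)=0$ weakly in $D$, and $w\in H^1(D)$. Since $w$ tends to zero at
$\partial D$ and at infinity, the truncations
$\operatorname{sgn}(w)(|w|-1/n)_+$ have compact support in $D$. They converge
to $w$ in $H^1(D)$, so $w\in H^1_0(D)$. Uniqueness for \eqref{eq:weak} gives
$w=0$. Then $h$ is constant, and $h=0$ by \eqref{eq:contact}.
\end{proof}

\section{The nonlinear problem and proof of Theorem~\ref{thm:reform}}
\label{sec:nonlinear}

The nonlinear term is controlled by the usual composition estimates in H\"older
spaces.

\begin{lemma}\label{lem:state}
For each state function $f$ there are $\varepsilon,C>0$ such that, if
$\|Z\|_{C^\alpha},\|Z'\|_{C^\alpha}\le\varepsilon$, then
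\begin{gather*}
\|f[Z]\|_{C^\alpha}\le C,\qquad
\|f[Z]-f[Z']\|_{C^\alpha}\le C\|Z-Z'\|_{C^\alpha},\\
\|f[Z]\|_{X_0}\le C(1+\|Z\|_{X_0}).
\end{gather*}
\end{lemma}

\begin{proof}
For small $\varepsilon$, a cutoff allows us to assume that
$\mathfrak f\in C_c^\infty(\mathbb R^6)$. The first bound holds because
$\mathfrak f$ is Lipschitz and $\|\bar Z\|_{C^\alpha}\le\|Z\|_{C^\alpha}$. It
applies equally to the derivatives of $\mathfrak f$. The second bound then
follows by integrating $\frac d{d\xi}f[Z'+\xi(Z-Z')]$ over $0\le\xi\le1$, since
$C^\alpha$ is an algebra. By the chain rule, $\nabla f[Z]$ is a combination of
$\nabla\hat\rho$, $\nabla\hat u$, $\nabla Z$ and $\nabla\bar Z$ with
coefficients bounded in $C^\alpha$. These four gradients have $Y_0$ norm at
most $C(1+\|Z\|_{X_0})$; for $\nabla\bar Z$ we use $d\ge\min\{1,\ell\}$ on the
inlet. Lemma~\ref{lem:norms}(c) gives the third bound.
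\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reform}]
Put $N(Z)=M[Z]\,\partial_1Z$. The definition of $\cX$ and
Lemma~\ref{lem:norms}(b) give
$\|Z\|_{C^\alpha}+\|\partial_1Z\|_{Y_\beta}\le C\|Z\|_\cX$. By \eqref{eq:M0},
\[
N(Z)-N(Z')=(M[Z]-M[Z'])\,\partial_1Z+(M[Z']-M[0])\,\partial_1(Z-Z').
\]
Lemmas~\ref{lem:norms}(c) and~\ref{lem:state} therefore provide a constant
$C_2$ such that, for all small $\varepsilon_0$,
\[
\|N(Z)-N(Z')\|_{Y_\beta}\le C_2\varepsilon_0\|Z-Z'\|_\cX
\qquad\text{if }\|Z\|_\cX,\|Z'\|_\cX\le\varepsilon_0 .
\]
Fix such an $\varepsilon_0$ with $C_1C_2\varepsilon_0\le\frac12$, and let
$\kappa\le\kappa_1=\varepsilon_0/(2C_1)$. For $\|Z\|_\cX\le\varepsilon_0$, let
$\mathcal S(Z)$ be the solution of Problem~\ref{prob:linear} with $F=N(Z)$. The
difference $\mathcal S(Z)-\mathcal S(Z')$ solves the linear problem with zero
boundary values. Theorem~\ref{thm:linear} thus gives
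\[
\|\mathcal S(Z)-\mathcal S(Z')\|_\cX\le\tfrac12\|Z-Z'\|_\cX,\qquad
\|\mathcal S(0)\|_\cX\le C_1\kappa\le\tfrac12\varepsilon_0 .
\]
Hence $\mathcal S$ is a contraction of the closed ball of radius
$\varepsilon_0$ into itself. Its unique fixed point is the only solution of
Problem~\ref{prob:reform} in that ball, and it satisfies
$\|Z\|_\cX\le2C_1\kappa$.
\end{proof}

\section{Recovery of the flow and proof of Theorem~\ref{thm:main}}
\label{sec:recovery}

It remains to pass between small solutions of Problem~\ref{prob:reform} and
small solutions of the Main Problem, in both directions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1. The flow in the strip.}
Let $Z=(w,h)$ be given by Theorem~\ref{thm:reform}. Define $U$ by
\eqref{eq:state} and put $V=m/(\rho u_1)$. For small $\kappa$,
Lemma~\ref{lem:state} gives
\[
\|U-(\hat\rho,\hat u,0,p_0)\|_{C^\alpha}+\|V-s'\|_{C^\alpha}\le C\kappa,
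\qquad \|U\|_{X_0}\le C .
\]
If $\kappa_0$ is small, it follows from \eqref{eq:background} that
$\rho,p,u_1,V$ have positive lower bounds and that $\sup\Ma<1$. Applying
Lemma~\ref{lem:norms}(c) to $u_2=u_1w$, we also get
\begin{equation}\label{eq:u2}
\|u_2\|_{X_\beta}+\|p-p_0\|_{X_{\beta-1,\beta}}\le C\kappa
\quad\text{on }D^\pm .
\end{equation}
By construction, \eqref{eq:transport} and \eqref{eq:pair} hold. At the inlet,
$\rho=\hat\rho$, $u=\hat u\,(1,w_\inl)$ and $V=s'$.

\step{Step 2. The physical flow.}
Since $\partial_1V=\partial_2w$, there is on each $\overline{D^\sigma}$ a $C^1$
function $\varphi$ with $\nabla\varphi=(w,V)$ and $\varphi(0,0)=0$. Integrating
along the boundary and using \eqref{eq:bc}, we find
\[
\varphi(0,\cdot)=s,\qquad \varphi(\cdot,t^\pm)=W^\pm,\qquad
\varphi(\cdot,0\pm)=\zeta^\pm\ \text{ on }[0,\ell].
\]
For $y_1\ge\ell$, both traces $\varphi(y_1,0\pm)$ equal
\[
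\eta(y_1):=\zeta_*+\int_\ell^{y_1}w(\xi,0)\,d\xi ,
\]
by \eqref{eq:cusp} and $[w]=0$. Continuity of $w$ at $e_*$ gives
$\eta'(\ell)=k$. Since $\partial_2\varphi=V>0$, we have $W^-<\eta<W^+$, and
$\Phi=(y_1,\varphi)$ is a diffeomorphism of $D^\sigma$ onto $\Omega^\sigma$
with $\Phi(e_*)=E_*$.

By Lemma~\ref{lem:equiv}, $U\circ\Phi^{-1}$ solves \eqref{eq:Euler}. The walls,
the airfoil and the contact curve have slope $w=u_2/u_1$, so the velocity is
tangent to them. The remaining requirements of the Main Problem follow from
Step~1 and \eqref{eq:contact}.

Lemma~\ref{lem:norms}(d) transfers \eqref{eq:u2} and the bound
$\|U\|_{X_0}\le C$ to $\Omega^\pm$. Since $\eta'=w(\cdot,0)$, the terms of
\eqref{eq:main} that involve derivatives of $\eta$ are at most
$C\|w\|_{X_\beta}\le C\kappa$. In particular, $\eta$ has a limit $\eta_\infty$,
and $|\eta(x_1)-\eta_\infty|\le C\kappa(1+x_1)^{1-\beta}$. This proves the
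stated regularity and \eqref{eq:main}.

\step{Step 3. Uniqueness.}
Now let $(U,\eta)$ be any solution of the Main Problem for which the sum of the
first two terms of \eqref{eq:main} is at most $\varepsilon_*$. The small
constant $\varepsilon_*$ will be chosen independently of $\kappa$. Transform
this solution to $D^\pm$ as in Subsection~\ref{subsec:EL}. Then
\eqref{eq:transport}--\eqref{eq:state}, \eqref{eq:bc} and \eqref{eq:contact}
hold. We claim that $(w,h)$ lies in the ball of Theorem~\ref{thm:reform}.

Put $\widetilde Z=(u_2,h)$. In \eqref{eq:state} we have
$\hat u\bar w=\bar u_2$ and $u_1=(|u|^2-u_2^2)^{1/2}$. Hence $1/u_1$, $w$, $V$
and $1/V$ are state functions of $\widetilde Z$. They are bounded, because
$|\widetilde Z|\le\varepsilon_*$. By Lemma~\ref{lem:norms}(d), $\Phi$ is
bi-Lipschitz, and so $|\nabla_y\widetilde Z|\le C\varepsilon_*d^{\alpha-1}$.
Lemma~\ref{lem:norms}(b) gives $\|\widetilde Z\|_{C^\alpha}\le C\varepsilon_*$,
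and Lemma~\ref{lem:state} then bounds $\nabla\varphi=(w,V)$ in $C^\alpha$. The
second part of Lemma~\ref{lem:norms}(d) now applies and yields
$\|\widetilde Z\|_\cX\le C\varepsilon_*$. Finally, by
Lemmas~\ref{lem:norms}(c) and~\ref{lem:state},
\[
\|w\|_{X_\beta}\le C\|1/u_1\|_{X_0}\|u_2\|_{X_\beta}\le C\varepsilon_* .
\]

For small $\varepsilon_*$, therefore, $(w,h)$ solves Problem~\ref{prob:reform}
and has norm at most $\varepsilon_0$. By Theorem~\ref{thm:reform}, it is the
pair used in Step~1. This pair determines $U$ on $D^\pm$ through
\eqref{eq:state}, and it determines $\Phi$ and $\eta$ through \eqref{eq:Phi}
and $\varphi(0,0)=0$. The two solutions of the Main Problem thus coincide. To
finish, decrease $\kappa_0$ so that $C\kappa_0\le\varepsilon_*$, where $C$ is
the constant in \eqref{eq:main}.
\end{proof}

\end{document}
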